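\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\W{\mathcal{W}}
\def\one{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1.}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Does dilating the medium always speed up Fisher-KPP fronts?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nadin proved that the Fisher-KPP speed in a one-dimensional random stationary ergodic medium does not decrease when the medium is dilated by a factor $L>1$. He left open whether it increases strictly when the diffusion is not constant. We show that the monotonicity needs no stationarity. It holds in every dimension, for bounded measurable coefficients that may depend on time and include an incompressible drift. In stationary ergodic media, the square of the speed is moreover a convex function of $L^{-2}$. In dimension one, the speed is strictly increasing unless the growth rate and the diffusion satisfy an explicit identity, in which case it is constant. This dichotomy extends to all dimensions for almost periodic media and for media with finite range of dependence. It fails for some isotropic mixing media in every dimension $d\ge2$.

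\medskip\noindent{\bf Key words}: reaction-diffusion equations; spreading speed; fragmentation; random stationary ergodic coefficients; incompressible flows.
\end{abstract}

\section{Introduction}

\subsection{Framework and hypotheses}

For $L>0$, let $u_L$ be the weak solution, with values in $[0,1]$, of
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_tu=\nabla\cdot\big(A(\frac tL,\frac xL)\nabla u\big)+b(\frac tL,\frac xL)\cdot\nabla u+f(\frac tL,\frac xL,u)\quad\hbox{in }(0,\infty)\times\R^d,\\[3pt]
u(0,x)=u_0(x/L),
\end{array}\right.
\end{equation}
where $0\le u_0\le1$. A small $L$ describes a finely fragmented habitat. Our question is how the invasion depends on $L$.

The coefficients are measurable, $A$ is symmetric, and $f(t,x,s)$ is $K$-Lipschitz in $s\in[0,1]$ and vanishes at $s=0$ and $s=1$. With $c:=f_s(\cdot,\cdot,0)$ and some $\beta\in(0,1]$, we assume
\begin{equation}\label{hypA}
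K^{-1}I\le A\le KI,\qquad |b|\le K,\qquad \nabla_x\cdot b=0,
\end{equation}
\begin{equation}\label{hypf}
cs-Ks^{1+\beta}\le f\le cs,\qquad f_0(s):=\inf_{t,x}f(t,x,s)>0\ \hbox{ for }s\in(0,1).
\end{equation}
In particular $\inf c>0$, and $f_0(s)\ge\kappa s$ near $0$ for some $\kappa>0$. We write $|X|_A^2=X\cdot AX$.

We call the medium \emph{stationary ergodic} in the following case. There is no drift, $A$ and $f$ depend on $x$ and on an event $\omega\in\Omega$ but not on $t$, the hypotheses above hold almost surely, and
$$(A,c)(x+y,\omega)=(A,c)(x,\pi_y\omega)$$
for a measurable, measure-preserving and ergodic action $(\pi_y)_{y\in\R^d}$ on $(\Omega,\P)$. The bounds on $A$ and $c$ are then deterministic. The function $f$ need not be stationary. For $d=1$ this includes the setting of \cite{N16}.

\subsection{Definition of the spreading sets and speeds}

A general medium has no exact spreading speed, so we use two sets, in the spirit of \cite{BN}. Let $\underline\W_L$ be the set of $v\in\R^d$ such that $u_L(t,tv')\to1$ as $t\to\infty$, uniformly for $v'$ in some neighbourhood of $v$. Let $\overline\W_L$ be the complement of the set defined in the same way with the limit $0$. In stationary ergodic media the two sets agree up to their boundary.

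\begin{prop}\label{shape}
Let the medium be stationary ergodic and $L>0$. There is a deterministic bounded open convex set $\W_L\ni0$ such that, almost surely, for every compactly supported $u_0\not\equiv0$, one has $\underline\W_L=\W_L$ and $\overline\W_L$ is its closure.
\end{prop}

Results of this type are due to Freidlin and G\"artner \cite{FG} for $d=1$; for higher dimensions see Lions and Souganidis \cite{LS} and Zlato\v s \cite{Z}. We include a proof because our coefficients are only measurable and we need a description of $\W_L$. The spreading speed in a unit direction $e$ is
$$w_L(e):=\sup\{w>0:\ we\in\W_L\}.$$

\subsection{Earlier results on the scaling}

For periodic media, El Smaily \cite{ES} obtained a monotonicity result in $L$ under a structural assumption on the diffusion. El Smaily, Hamel and Roques \cite{EHR} expanded the one-dimensional periodic speed at $L=0$. They showed that the second-order term is positive exactly when the identity (\ref{EHR}) below fails. Ito \cite{Ito} proved that, in such media, this identity characterizes the equality between the speed and its homogenized value. Nadin \cite{N10} proved the monotonicity in every dimension for time-independent periodic media without drift. For almost periodic media, the limits $L\to0$ and $L\to\infty$ are studied in \cite{LXZ}.

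The closest result is Theorem 2.4 of \cite{N16}. It states that $L\mapsto w_L$ is nondecreasing in stationary ergodic media when $d=1$, and increasing if the diffusion is constant and $c$ is not. The case of a nonconstant diffusion is left open there. The proofs in \cite{N10,N16} use variational formulas for principal eigenvalues. We compare the solutions of the Cauchy problems directly.

\section{Statement of the results}

\subsection{Monotonicity in arbitrary media}

\begin{thm}\label{mono}
Assume only (\ref{hypA}) and (\ref{hypf}). For $L>1$ there is $C=C(d,K,\beta,L)$ such that, for every measurable $u_0:\R^d\to[0,1]$, $t\ge1$ and $x\in\R^d$,
\begin{equation}\label{main}
u_1(t,x)\le C\,t^{\frac{d+1}2+\frac1\beta}\;u_L\big(L(t+1),Lx\big)^{1/L}+e^{-t}.
\end{equation}
Moreover, $\underline\W_{L_1}\subset\underline\W_{L_2}$ and $\overline\W_{L_1}\subset\overline\W_{L_2}$ whenever $L_1<L_2$.
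\end{thm}

Thus a coarser habitat is never invaded more slowly, whether or not a speed exists. The proof only uses $u_L(0,L\,\cdot)\ge\delta u_0$ for some $\delta>0$, with $C$ depending on $\delta$. For time-independent coefficients, a shift in time then gives the inclusions for any two nonzero compactly supported data. In that case there is no need to dilate the datum.

\subsection{Convexity in stationary ergodic media}

\begin{thm}\label{convex}
In a stationary ergodic medium of any dimension, $w_L(e)^2$ is a convex nonincreasing function of $L^{-2}$. Hence there is $L_0(e)\in[0,\infty]$ such that $L\mapsto w_L(e)$ is constant on $(0,L_0(e))$ and strictly increasing on $(L_0(e),\infty)$.
\end{thm}

\subsection{Strict monotonicity}

The one-dimensional answer is the following.

\begin{thm}\label{oneD}
Let the medium be stationary ergodic, with $d=1$ and $A=a$. If
\begin{equation}\label{EHR}
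\frac{c}{\E[c]}+\frac{1/a}{\E[1/a]}\equiv2,
\end{equation}
then $w_L=2\sqrt{\E[c]/\E[1/a]}$ for all $L$. Otherwise $L\mapsto w_L$ is strictly increasing on $(0,\infty)$.
\end{thm}

In higher dimensions we need some notation. We may assume that the $\sigma$-field of $\Omega$ is generated by $(A,c)$. Let $\mathcal P_0$ be the algebra of stationary fields generated by the constants and by the convolutions of $c$ and of the entries of $A$ with functions in $C_c^\infty(\R^d)$. It is translation invariant and dense in $L^2(\Omega)$, hence dense in the stationary space $H^1(\Omega)$. Let $\mathcal P$ be the algebra generated by $\mathcal P_0$, $c$ and the entries of $A$.

We use the standard corrector $\chi_p$ and homogenized matrix $A_h$ \cite{JKO}. The field $\nabla\chi_p$ is stationary, has mean zero, is linear in $p$, and is an $L^2(\Omega)$ limit of gradients of elements of $\mathcal P_0$. The flux $J_p=A(p+\nabla\chi_p)$ is divergence free, and
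$$\E[J_p]=A_hp,\qquad \E\,|p+\nabla\chi_p|_A^2=p\cdot A_hp .$$
Finally, for a bounded function $W$ and $\e>0$, set
$$\Lambda_\e(W):=\sup_{\alpha\in H^1(\R^d)\setminus\{0\}}\frac{\int W\alpha^2-\e^2\int|\nabla\alpha|_A^2}{\int\alpha^2},\qquad \Lambda_\e:=\Lambda_\e(c).$$
The number $\Lambda_\e$ is deterministic (Lemma \ref{ell}).

Consider the grid of closed cubes $R(k+[0,1]^d)$, $k\in\Z^d$, and write $\langle F\rangle_Q$ for the average of $F$ over $Q$. Given a finite set $\mathcal G\subset\mathcal P$ and $\eta>0$, call a cube $Q$ \emph{atypical} if $|\langle F\rangle_Q-\E[F]|>\eta$ for some $F\in\mathcal G$. We say that the medium \emph{has no corridors} if, for all $\mathcal G$ and $\eta$, there are arbitrarily large $R$ such that the following event has positive probability:
\begin{equation}\label{animal}
\begin{array}{l}
\hbox{for all large $n$, every connected union of $n$ cubes}\\
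\hbox{containing the origin has at most $\eta n$ atypical cubes.}
\end{array}
\end{equation}
This is a lattice animal condition, of the kind studied in \cite{CGGK}.

\begin{prop}\label{nocorr}
A stationary ergodic medium has no corridors in each of these cases:
\begin{enumerate}
\item $d=1$;
\item $(A,c)$ has a finite range of dependence;
\item $(A,c)$ is periodic or Bohr almost periodic, or is given by continuous functions on a uniquely ergodic compact system.
\end{enumerate}
\end{prop}

\begin{thm}\label{strict}
Let the medium be stationary ergodic without corridors, let $e$ be a unit vector, and put $\gamma_*=\max\{2\E[c],\Lambda_1\}$. Suppose that there is $p\in\R^d$, with $A_hp$ a positive multiple of $e$, such that
\begin{equation}\label{rigid}
c+|p+\nabla\chi_p|_A^2\equiv\gamma_* .
\end{equation}
Then $w_L(e)=\gamma_*/(p\cdot e)$ for all $L$. If there is no such $p$, then $L\mapsto w_L(e)$ is strictly increasing on $(0,\infty)$.
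\end{thm}

There is only one candidate for $p$, since (\ref{rigid}) forces $p\cdot A_hp=\gamma_*-\E[c]$. If $A$ is constant, then $\nabla\chi_p=0$, so the speed increases strictly in every direction unless $c$ is constant.

Theorem 2.4 of \cite{N16} also asserts that its eigenvalues $k_p$ increase strictly with $L$ for all $p$, when $a$ is constant and $c$ is not. That assertion needs a restriction: if $c$ equals its maximum on arbitrarily long intervals, then $k_0=\Lambda_{1/L}=\max c$ for every $L$. The assertion about the speed is correct, and Theorem \ref{oneD} gives an independent proof of it.

\subsection{Necessity of the hypotheses}

\begin{prop}\label{counter}
1. The monotonicity can fail if $\nabla\cdot b\ne0$, even for smooth periodic coefficients in dimension one.

2. For every $d\ge2$ there is an isotropic mixing medium with $A=I$ such that $0<L_0(e)<\infty$ for all $e$. There is another one, with $A=I$ and $c$ not constant, such that $\W_L$ does not depend on $L$.
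\end{prop}

So mixing cannot replace the absence of corridors in Theorem \ref{strict}. We do not compute $L_0(e)$ in general media with corridors, and we do not address strictness for equations with drift or time dependence.

\section{An inequality between solutions with different diffusivities}

\subsection{Standard estimates}

Consider the linear equation
\begin{equation}\label{lin}
\partial_tU=\nu\nabla\cdot(A\nabla U)+b\cdot\nabla U+VU,
\end{equation}
with $\nu>0$ and $V$ bounded. For time increments at most $1$, its fundamental solution has two-sided Gaussian bounds \cite{Ar}. Iterating the upper bound gives, for bounded solutions and $t\ge s$,
\begin{equation}\label{tail}
U(s,\cdot)\le\one_E\quad\Longrightarrow\quad U(t,x)\le Ce^{C(t-s)-{\rm dist}(x,E)}.
\end{equation}
Iterating the Harnack inequality \cite{AS} along a segment gives, for nonnegative solutions on $(0,\infty)\times\R^d$,
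\begin{equation}\label{harnack}
U(t,x)\le e^{C(s+|x-y|^2/s)}\,U(t+s,y),\qquad t\ge1,\ s\ge1/2.
\end{equation}
Here $C$ depends only on $d,K,\nu$ and $\|V\|_\infty$.

Put $\e=1/L$. The function $U(t,x)=u_L(Lt,Lx)$ solves
\begin{equation}\label{resc}
\partial_tU=\e\nabla\cdot(A\nabla U)+b\cdot\nabla U+\e^{-1}f(t,x,U),\qquad U(0,\cdot)=u_0,
\end{equation}
and has the same spreading sets as $u_L$. Solutions of (\ref{resc}), and differences of two solutions, solve equations of the form (\ref{lin}). The next lemma says that subexponential smallness cannot be seen in the spreading sets.

\begin{lem}\label{growth}
Let $U$ solve (\ref{resc}) and let $v\in\R^d$.

(i) If $t^{-1}\ln U(t,tv')\to0$ uniformly for $v'$ near $v$, then $v\in\underline\W_L$.

(ii) If $t_n\to\infty$, $x_n/t_n\to v$ and $t_n^{-1}\ln U(t_n,x_n)\to0$, then there are $t_n'\to\infty$ and $x_n'$ with $x_n'/t_n'\to v$ and $\liminf U(t_n',x_n')>0$.
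\end{lem}

\pf{} (i) Fix a small $\delta>0$. For large $T$, choose $s=o(T)$ so that the infimum $m$ of $U(T-s,\cdot)$ on $(T-s)B_\delta(v)$ satisfies $1+|\ln m|=o(s)$. The solution of $y'=f_0(y)/\e$, $y(0)=m$, satisfies $y(s)\to1$. The solution of (\ref{resc}) that equals $m$ everywhere at time $T-s$ is at least $y(s)$ at time $T$. By (\ref{tail}), it exceeds $U(T,\cdot)$ on $TB_{\delta/2}(v)$ by at most $Ce^{Cs-\delta T/4}$, which tends to $0$.

(ii) By (\ref{harnack}), $U(t_n+1,\cdot)\ge m_n$ on $B_1(x_n)$, with $\ln m_n=o(t_n)$. Choose $s_n=o(t_n)$ with $1+|\ln m_n|=o(s_n)$. Let $\tilde U\le U$ be the solution starting from $m_n\one_{B_1(x_n)}$ at time $t_n+1$, and let $\delta>0$ be such that $f_0(s)\ge\kappa s$ on $[0,\delta]$. Suppose that $\tilde U\le\delta$ everywhere during a time $s_n$. Since $\nabla\cdot b=0$, its mass then reaches $|B_1|m_ne^{\kappa s_n/\e}$. But (\ref{tail}) and $\tilde U\le1$ bound this mass by $Cs_n^d$, a contradiction for large $n$. So $\tilde U$ exceeds $\delta$ somewhere within time $s_n$. By (\ref{tail}), this happens within distance $Cs_n$ of $x_n$. \qed

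\subsection{The integral inequality}

\begin{lem}\label{key}
For $j=0,\dots,m$, let $U_j\ge0$ solve (\ref{lin}) with parameters $\nu_j,V_j$ and the same $A,b$, and be bounded on finite time intervals. Let $r_1,\dots,r_m>0$ and $q=2+\sum r_j$ satisfy
\begin{equation}\label{cond}
\sum_{j\ge1}r_j\nu_j\le q\nu_0,\qquad \sum_{j\ge1}\frac{r_j}{\nu_j}\le\frac q{\nu_0}.
\end{equation}
Put $z=U_0^q\prod_{j\ge1}U_j^{-r_j}$, with $z=0$ where $U_0=0$, and $\mathcal V=qV_0-\sum_{j\ge1}r_jV_j$. Then, for all $\lambda\ge0$ and $t>0$,
$$\int_{\R^d}z(t)\le e^{\lambda t}\Big(\int_{\R^d}z(0)+\int_0^t\!\!\int_{\R^d}(\mathcal V-\lambda)_+\,z\Big).$$
\end{lem}

Integrals of quotients of powers are a classical tool for activator-inhibitor systems \cite{MT,LCQ}. The point here is the choice of exponents, for which the diffusion terms have a sign and the reaction terms cancel. A related monotonicity in the noise parameter is known for the entropic transport cost \cite{CT}.

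\pf{} Replace $U_0$ by the solution of the Dirichlet problem in a ball $\mathcal O$, and replace $U_j$, $j\ge1$, by the solution with datum $U_j(0)+\eta$. The resulting functions $z$ increase to the original one as $\mathcal O\uparrow\R^d$ and $\eta\downarrow0$. It therefore suffices to prove the inequality for them, on $\mathcal O$.

Now $z$ is a $C^2$ function of $(U_0,\dots,U_m)$ whose first derivatives vanish when $U_0=0$. They are admissible test functions, and the chain rule follows by Steklov averaging. The drift contributes $\int b\cdot\nabla z=0$. On $\{U_0>0\}$, set
$$X_j=\frac{\nabla U_j}{U_j},\qquad G=\frac{\nabla z}z=qX_0-\sum_{j\ge1}r_jX_j,\qquad Y_j=X_j-\frac G2 .$$
Since $A\nabla U_j\cdot\nabla(z/U_j)=zAX_j\cdot(G-X_j)=z\big(\frac14|G|_A^2-|Y_j|_A^2\big)$, we obtain
$$\frac d{dt}\int z=\int z\Big(\mathcal V+q\nu_0|Y_0|_A^2-\sum_{j\ge1}r_j\nu_j|Y_j|_A^2-\frac14\Big(q\nu_0-\sum_{j\ge1}r_j\nu_j\Big)|G|_A^2\Big).$$
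The last term is nonpositive by (\ref{cond}). The relation $q-\sum r_j=2$ gives $qY_0=\sum_{j\ge1}r_jY_j$, so that
$$q^2|Y_0|_A^2\le\Big(\sum_{j\ge1}\frac{r_j}{\nu_j}\Big)\sum_{j\ge1}r_j\nu_j|Y_j|_A^2\le\frac q{\nu_0}\sum_{j\ge1}r_j\nu_j|Y_j|_A^2 .$$
Hence $\frac d{dt}\int z\le\int\mathcal Vz$, and Gronwall's lemma concludes. \qed

\section{The growth rate in stationary ergodic media}

In this section the medium is stationary ergodic. Let $P_t$ be the semigroup generated by $\e\nabla\cdot(A\nabla)+\e^{-1}c$, and put $Z_\e(t,\cdot)=P_t\one_{B_1(0)}$.

\subsection{Characterization of the spreading set}

\begin{lem}\label{ell}
There is a deterministic convex function $\ell_\e:\R^d\to\R$, tending to $+\infty$ at infinity, such that almost surely
\begin{equation}\label{lim}
\frac\e t\ln Z_\e(t,tv)\to-\ell_\e(v)\quad\hbox{locally uniformly in }v.
\end{equation}
Moreover, $\ell_\e(0)=-\Lambda_\e<0$.
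\end{lem}

\pf{} Let $\sigma(t;x,y)=-\e\ln\inf_{B_1(y)}P_t\one_{B_1(x)}$. Then
$$\sigma(t+s;x,x')\le\sigma(t;x,y)+\sigma(s;y,x').$$
The Gaussian bounds give $\sigma(1;x,y)\le C(1+|x-y|^2)$, and $\sigma(t;x,y)\ge-Ct$. By Kingman's theorem, $\sigma(n;0,nv)/n$ converges almost surely and in $L^1$. The limit $\ell_\e(v)$ is invariant under every $\pi_y$, because
$$\sigma(n+2;y,y+(n+2)v)\le\sigma(n;0,nv)+C(y,v).$$
It is therefore deterministic. Taking expectations in the subadditivity inequality shows that $\ell_\e$ is midpoint convex. It is locally bounded, hence convex, and it is coercive by (\ref{tail}).

If $|v-v'|\le\delta$, then (\ref{harnack}) compares $Z_\e(t,tv)$ from above and below with values of $Z_\e$ on $B_1(nv')$ at integer times $n\approx(1\pm\delta)t$, up to factors $e^{C\delta t}$. So the convergence on a countable dense set of $v'$ implies (\ref{lim}).

The energy estimate $\|Z_\e(t)\|_2\le Ce^{\Lambda_\e t/\e}$ gives $-\ell_\e(0)\le\Lambda_\e$. Comparison with the Dirichlet principal eigenfunctions of large balls gives the reverse inequality. Finally, $\Lambda_\e\ge\inf c>0$. \qed

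\pf{ of Proposition \ref{shape}} We show that the statement holds with
\begin{equation}\label{char}
\W_L=\{\ell_\e<0\},\qquad\e=1/L.
\end{equation}
Let $U$ solve (\ref{resc}). Then $U(t)\le P_tu_0\le CZ_\e(t+1)$, so $\overline\W_L\subset\{\ell_\e\le0\}$. It remains to show that $\{\ell_\e<0\}\subset\underline\W_L$.

Fix $v$ with $\ell_\e(v)=-2\eta<0$ and an integer $T\ge1$. Set
$$X_n=-\sigma(T;nTv,(n+1)Tv)-\eta T,\qquad Y_n=\e\ln\inf_{B_1(nTv)}U(nT,\cdot).$$
By (\ref{hypf}), there is $m_0>0$ such that $me^{-\eta t/\e}P_t\one_{B_1(x)}$ is a subsolution of (\ref{resc}) on $[0,T]$, for all $m\le m_0$ and all $x$. Thus $Y_{n+1}\ge\min\{Y_n,\e\ln m_0\}+X_n$, and
$$Y_n\ge\min_{1\le k<n}\sum_{j=k}^{n-1}X_j-C,$$
where $C<\infty$ may depend on $\omega$, $T$ and $u_0$. By Birkhoff's theorem, the averages of the $X_j$ converge to a conditional expectation $\bar X$ of $X_0$. On the event $\{\bar X>0\}$ we get $Y_n\ge-o(n)$, and then $t^{-1}\ln U(t,tv)\to0$ by (\ref{harnack}). As $T\to\infty$, $X_0/T\to\eta$ in $L^1$, so $\P(\bar X>0)\to1$.

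Hence $t^{-1}\ln U(t,tv)\to0$ almost surely. Using a countable dense set of $v$ and (\ref{harnack}), the convergence is locally uniform in $\{\ell_\e<0\}$. Lemma \ref{growth}(i) concludes. \qed

In particular, $w_L(e)$ is the unique positive zero of $w\mapsto\ell_{1/L}(we)$.

\subsection{The lower estimate on $\ell_\e$}

We begin with the exponential weight estimate of Davies \cite{D}. It corresponds to one of the two inequalities in Theorem 3.1 of \cite{N16}.

\begin{lem}\label{weight}
Almost surely, for every Lipschitz function $\xi$ and every $v$,
$$\ell_\e(v)\ge\limsup_{t\to\infty}\frac{\xi(tv)}t-\Lambda_\e\big(c+|\nabla\xi|_A^2\big).$$
\end{lem}

\pf{} The function $\alpha=e^{\xi/\e}Z_\e$ satisfies
$$\frac\e2\frac d{dt}\int\alpha^2=\int(c+|\nabla\xi|_A^2)\alpha^2-\e^2\int|\nabla\alpha|_A^2\le\Lambda_\e(c+|\nabla\xi|_A^2)\int\alpha^2 ,$$
the computation being justified on Dirichlet approximations. Integrate in time, restrict $\int\alpha^2$ to $B_1(tv)$ and use (\ref{lim}). \qed

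Put $H(p)=\E[c]+p\cdot A_hp$. The next lemma is the only place where we use the absence of corridors.

\begin{lem}\label{lower}
Assume that the medium has no corridors. Fix $\e_0>0$, $p\in\R^d$ and $\theta\in(0,1)$. For all large $\e$ and all $v$,
$$\ell_\e(v)\ge(1-\theta)\,p\cdot v-\max\{H(p),\Lambda_{\e_0}\}-C\theta,$$
where $C$ depends only on $d$, $K$ and $p$.
\end{lem}

\pf{} We construct a weight that is flat near the atypical cubes. Write $\gamma=\max\{H(p),\Lambda_{\e_0}\}$ and $\|x\|^2=x\cdot A_h^{-1}x$.

\emph{Step 1: parameters.} Choose $\chi\in\mathcal P_0^d$ such that the symmetric matrix field $M$ defined by $p'\cdot Mp'=|p'+\nabla(p'\cdot\chi)|_A^2$ satisfies $\E[M]\le A_h+\theta I$. Let $\mathcal G$ consist of $c$ and the entries of $M$. We then choose, in this order, a large $N\ge d$, a small $\eta\le\theta$, and a large $R\ge1$ for which (\ref{animal}) has positive probability. We work on that event.

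Test the definition of $\Lambda_{\e_0}$ with $\zeta((x-x_0)/R)$, where $\zeta\in C_c^\infty((0,1)^d)$ is close to $1$ in $L^2$. This shows that, for $R$ large, every cube $Q$ of the grid satisfies
\begin{equation}\label{avc}
\langle c\rangle_Q\le\Lambda_{\e_0}+\theta .
\end{equation}

\emph{Step 2: a degenerate distance.} Let $\mathcal B$ be the union of the open balls of radius $2NR$ centred at the centres of the atypical cubes. The cost of a polygonal path is the $\|\cdot\|$-length of its part outside $\mathcal B$. Let $D(x)$ be the infimum of the costs of paths from $0$ to $x$. Then $|\nabla D|_{A_h}\le1$, and $\nabla D=0$ in $\mathcal B$. We claim that
\begin{equation}\label{Dx}
D(x)\ge(1-\theta)\|x\|\quad\hbox{for large }|x|.
\end{equation}

Let $\Gamma$ be a path from $0$ to $x$ of cost $h\le\|x\|$, and let $m$ be the number of balls that it meets. Projecting $\Gamma$ on the line $\R x$, orthogonally for $\|\cdot\|$, gives
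$$\|x\|\le h+CmNR.$$
Consider the $n$ cubes that meet $\Gamma$ or one of these $m$ balls. Their union is connected and contains the origin. At least $m$ of them are atypical, and $n\ge|x|/(CR)$.

At most $CmN^d$ of these cubes lie within distance $R$ of the $m$ balls. The $R$-neighbourhood of each other cube contains an arc of $\Gamma\setminus\mathcal B$ of Euclidean length at least $R$. These neighbourhoods have bounded overlap, so $n\le C(h/R+mN^d)$. By (\ref{animal}),
$$m\le\eta n\le C\eta\big(\|x\|/R+mN^d\big).$$
If $\eta N^d$ is small, this gives $mNR\le C\eta N\|x\|$. Then (\ref{Dx}) follows for small $\eta$.

\emph{Step 3: the weight.} Let $\varphi$ be a standard mollifier supported in $B_{NR}(0)$, and put
$$\xi_1=|p|_{A_h}\,\varphi*D,\qquad \xi=\xi_1+\chi\cdot\nabla\xi_1 .$$
Then $|\nabla\xi_1|_{A_h}\le|p|_{A_h}$ and $|\nabla^2\xi_1|\le C/(NR)$. The function $\xi$ is Lipschitz and $\xi-|p|_{A_h}D$ is bounded. By (\ref{Dx}),
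$$\limsup_{t\to\infty}\xi(tv)/t\ge(1-\theta)|p|_{A_h}\|v\|\ge(1-\theta)\,p\cdot v .$$

Put $W=c+|\nabla\xi|_A^2$. On an atypical cube, $\nabla\xi=0$ and (\ref{avc}) applies. On any other cube $Q$, let $p_Q$ be the value of $\nabla\xi_1$ at the centre. Then $\nabla\xi=p_Q+\nabla(p_Q\cdot\chi)+O(1/N)$ on $Q$, with a constant depending on $\chi$. For $N$ large, it follows that
$$\langle W\rangle_Q\le\langle c\rangle_Q+p_Q\cdot\langle M\rangle_Q\,p_Q+\theta\le H(p)+C\theta .$$
So $\langle W\rangle_Q\le\gamma+C\theta$ on every cube. The $L^1$ Poincar\'e inequality for $\alpha^2$ on each cube yields
$$\int W\alpha^2\le(\gamma+C\theta)\int\alpha^2+CR\|W\|_\infty\int|\alpha||\nabla\alpha| .$$
As $\|W\|_\infty$ has a deterministic bound, $\Lambda_\e(W)\le\gamma+C\theta$ for all $\e$ above a deterministic threshold. Lemma \ref{weight} gives the result on an event of positive probability, which suffices because $\ell_\e$ is deterministic. \qed

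\subsection{The upper estimate on $\ell_\e$}

\begin{lem}\label{upper}
For all $\e>0$ and $p\in\R^d$,
$$\ell_\e(2A_hp)\le p\cdot A_hp-\E[c].$$
The inequality is strict unless $c+|p+\nabla\chi_p|_A^2$ is constant.
\end{lem}

The proof tests the equation against a stationary density and a divergence-free flux, an idea found in \cite{KRV,Ru}.

\pf{} Put $J=J_p$, $v=2\E[J]=2A_hp$ and $g=J\cdot A^{-1}J=|p+\nabla\chi_p|_A^2$. Let $\rho\in\mathcal P_0$ satisfy $\inf\rho>0$ and $\E[\rho]=1$. We claim that
\begin{equation}\label{test}
-\ell_\e(v)\ge\E[F_\rho],\qquad F_\rho:=c\rho-\frac g\rho-\frac{\e^2}4\frac{|\nabla\rho|_A^2}\rho .
\end{equation}
The choice $\rho=1$ gives the stated inequality. For $\rho=1+s\psi$ with $\psi\in\mathcal P_0$ and $\E[\psi]=0$, the derivative of $\E[F_\rho]$ at $s=0$ is $\E[(c+g)\psi]$. It is nonzero for some $\psi$ unless $c+g$ is constant. So the claim implies the lemma.

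The function $S=\e\ln Z_\e$ solves $\partial_tS=\e\nabla\cdot(A\nabla S)+|\nabla S|_A^2+c$ for $t>0$. Take $0\le\zeta\in C_c^\infty(\R^d)$ with $\int\zeta^2=1$, and set
$$\zeta_n(t,x)=n^{-d/2}\zeta\Big(\frac{x-tv}n\Big),\qquad \mu=\zeta_n^2\rho,\qquad Y=\nabla S-\frac\e2\nabla\ln\mu .$$
Then
$$\frac d{dt}\int\mu S=-\int\rho S\,v\cdot\nabla(\zeta_n^2)+\int\Big(\mu|Y|_A^2+c\mu-\e^2|\nabla\sqrt\mu|_A^2\Big).$$
We use $\mu|Y|_A^2\ge-2\zeta_n^2J\cdot Y-\zeta_n^2g/\rho$. Since $\nabla\cdot J=0$,
$$-2\int\zeta_n^2J\cdot Y=\int(2S-\e\ln\rho)\,J\cdot\nabla(\zeta_n^2).$$
Fix $T>1$. By the ergodic theorem, the averages of $|J|$ over balls $B_{Cn}(0)$ stay bounded. Hence, for $n\le t\le Tn$,
$$\frac d{dt}\int\mu S\ge\int S\,(2J-\rho v)\cdot\nabla(\zeta_n^2)+\int\zeta_n^2F_\rho-O(1/n).$$

Integrate over $[n,Tn]$ and divide by $n$. By (\ref{lim}), $S(nt,nx)/n\to-t\ell_\e(x/t)$ locally uniformly for $t>0$. By the ergodic theorem, the stationary fields, evaluated at $nx$, converge weakly in $L^1_{loc}$ to their means. As $\E[2J-\rho v]=0$, we obtain
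$$\int\zeta(y)^2\Big(\ell_\e(v+y)-T\ell_\e(v+y/T)\Big)dy\ge(T-1)\,\E[F_\rho].$$
Dividing by $T$ and letting $T\to\infty$ proves (\ref{test}). \qed

\section{Proof of the dependence results}

\subsection{Proof of the monotonicity}

\pf{ of Theorem \ref{mono}} Let $U(t,x)=u_L(Lt,Lx)$, and fix $t\ge1$ and $x$. Let $\tilde u$ solve (\ref{eq}) with $L=1$ and datum $u_0\one_{B_{Mt}(x)}$. By (\ref{tail}), we can choose $M=M(d,K)$ so that
$$u_1(t,x)\le\tilde u(t,x)+e^{-t},\qquad \int\tilde u(s,y)\,dy\le Ct^d\quad\hbox{for }s\le t+1 .$$
We may assume $\tilde u\not\equiv0$. Apply Lemma \ref{key} with $m=1$, $U_0=\tilde u$, $U_1=U$ and
$$\nu_0=1,\quad \nu_1=\frac1L,\quad V_0=\frac{f(\cdot,\tilde u)}{\tilde u},\quad V_1=L\frac{f(\cdot,U)}U,\quad r_1=r=\frac2{L-1}.$$
Then $q=r+2=Lr$, so (\ref{cond}) holds. We have $z(0)\le\tilde u(0)$, and (\ref{hypf}) gives $\mathcal V\le qKU^\beta$.

Take $\lambda=qK/t$. Where $\mathcal V>\lambda$, we have $U>t^{-1/\beta}$, and hence $z\le t^{r/\beta}\tilde u$. The lemma yields
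$$\int z(t+\tfrac12,y)\,dy\le Ct^{d+1+r/\beta}.$$
By (\ref{harnack}), $z(t+\frac12,y)\ge C^{-1}\tilde u(t,x)^q\,U(t+1,x)^{-r}$ for $y\in B_1(x)$. Since $r/q=1/L$ and $q>2$, taking $q$-th roots gives (\ref{main}).

For the inclusions we may assume $L_1=1$ and $L_2=L$, by taking the medium of scale $L_1$ as the reference. If $v\in\underline\W_1$, then (\ref{main}) gives $U(t+1,tv')\ge t^{-C}$ for large $t$, uniformly for $v'$ near $v$. So $v\in\underline\W_L$ by Lemma \ref{growth}(i).

If $v\notin\overline\W_L$, then $U(t,tv')\to0$ uniformly for $v'$ in some ball $B_\delta(v)$. Suppose that $u_1(t,tv')$ does not tend to $0$ uniformly on $B_{\delta/2}(v)$. Then there are $t_n\to\infty$ and $x_n$ such that $x_n/t_n\to v'\in B_\delta(v)$ and, by (\ref{main}), $U(t_n+1,x_n)\ge t_n^{-C}$. This contradicts Lemma \ref{growth}(ii). Hence $v\notin\overline\W_1$. \qed

\subsection{Proof of the convexity}

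\pf{ of Theorem \ref{convex}} Let $\theta_j>0$ have sum $1$, and let $\e,\e_j>0$ satisfy $\e^2>\sum\theta_j\e_j^2$. Put
$$w_j=w_{1/\e_j}(e),\qquad w^2=\sum\theta_jw_j^2,\qquad s_j=w/w_j .$$
We show that $w_{1/\e}(e)\le w$. With one index, this is the monotonicity. With two indices it gives the convexity, after a perturbation of the weights $\theta_j$ to reach the case of equality.

We have $\sum\theta_js_j^{-2}=1$, so $\sum\theta_j\e_j/s_j<\e$ by the Cauchy--Schwarz inequality. We may thus define $q>2$ and $r_j>0$ by
$$q\Big(1-\sum\frac{\theta_j\e_j}{\e s_j}\Big)=2,\qquad r_j=q\,\frac{\theta_j\e_j}{\e s_j}.$$
Apply Lemma \ref{key} to $U_0=Z_\e$ and $U_j(t,x)=Z_{\e_j}(s_jt,x)$. Here $\nu_0=\e$, $V_0=c/\e$, $\nu_j=s_j\e_j$ and $V_j=s_jc/\e_j$. Then $\mathcal V=0$, and
$$\sum r_j\nu_j=\frac q\e\sum\theta_j\e_j^2\le q\e,\qquad \sum\frac{r_j}{\nu_j}=\frac q\e\sum\theta_js_j^{-2}=\frac q\e .$$
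So $\int z(t)\le|B_1|$ for all $t$. On the other hand, (\ref{lim}) gives, uniformly on $B_1(twe)$,
$$\frac\e{qt}\ln z(t,\cdot)\to-\ell_\e(we)+\sum\theta_j\ell_{\e_j}(w_je)=-\ell_\e(we).$$
Therefore $\ell_\e(we)\ge0$, that is, $w_{1/\e}(e)\le w$.

Finally, a convex nonincreasing function that takes the same value at two points is constant to the right of the first one. This gives $L_0(e)$. \qed

\subsection{Proof of the strict monotonicity}

\pf{ of Theorem \ref{strict}} We first note that, for a constant $\gamma$,
\begin{equation}\label{top}
c\le\gamma\quad\Longrightarrow\quad \Lambda_\e\le\gamma\ \hbox{ for all }\e,\ \hbox{ with equality for all $\e$ or for none.}
\end{equation}
Indeed, $\gamma-\Lambda_\e$ is the infimum of $\int(\gamma-c)\alpha^2+\e^2\int|\nabla\alpha|_A^2$ over $\|\alpha\|_2=1$, and these forms are comparable for different $\e$.

\emph{The identity implies that the speed is constant.} Assume (\ref{rigid}). Then $\xi=p\cdot x+\chi_p$ is Lipschitz, and $\chi_p(x)=o(|x|)$ by the ergodic theorem. Lemma \ref{weight} gives $\ell_\e(v)\ge p\cdot v-\gamma_*$. So $w_L(e)\le\gamma_*/(p\cdot e)$ for all $L$.

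Put $\tau=\gamma_*/(2p\cdot A_hp)$. As $p\cdot A_hp=\gamma_*-\E[c]$, we have $\tau\in(0,1]$. If $\tau<1$, then $\gamma_*=\Lambda_1$, and (\ref{top}) gives $\ell_\e(0)=-\gamma_*$ for all $\e$. In both cases, convexity and Lemma \ref{upper} yield
$$\ell_\e(2\tau A_hp)\le\tau(2p\cdot A_hp-\gamma_*)-(1-\tau)\gamma_*=0 .$$
The vector $2\tau A_hp$ is a positive multiple of $e$, and its scalar product with $p$ is $\gamma_*$. Hence $w_L(e)\ge\gamma_*/(p\cdot e)$.

\emph{A plateau implies the identity.} Suppose that $L\mapsto w_L(e)$ is not strictly increasing. By Theorem \ref{convex}, there are $\e_0>0$ and $w>0$ such that $v=we$ satisfies $\ell_\e(v)=0$ for all $\e\ge\e_0$. Write $\Lambda=\Lambda_{\e_0}$. Lemma \ref{lower}, with $\theta\to0$, gives
\begin{equation}\label{dual}
p'\cdot v\le\max\{H(p'),\Lambda\}\quad\hbox{for all }p'\in\R^d .
\end{equation}
Let $p$ be a subgradient of $\ell_{\e_0}$ at $v$, and put $\gamma=p\cdot v$. Then $\ell_{\e_0}(v')\ge p\cdot v'-\gamma$ for all $v'$. The choice $v'=0$ gives $\gamma\ge\Lambda$. The choice $v'=2A_hp$ and Lemma \ref{upper} give
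\begin{equation}\label{chain}
2p\cdot A_hp-\gamma\le\ell_{\e_0}(2A_hp)\le p\cdot A_hp-\E[c],
\end{equation}
so $\gamma\ge H(p)$. Thus equality holds in (\ref{dual}) at $p'=p$, and $v$ is a subgradient of $\max\{H,\Lambda\}$ at $p$. Since $v\ne0$, it follows that
$$H(p)=\gamma,\qquad v=2\tau A_hp\ \hbox{ with }\tau\in(0,1],\qquad \tau<1\Longrightarrow\gamma=\Lambda .$$

Both inequalities in (\ref{chain}) are now equalities. By Lemma \ref{upper}, $c+|p+\nabla\chi_p|_A^2$ is constant, and its value is its mean $H(p)=\gamma$. It remains to identify $\gamma$. We have $\gamma=p\cdot v=2\tau(\gamma-\E[c])$, so $\gamma\ge2\E[c]$, with equality if $\tau=1$. By (\ref{top}), $\gamma\ge\Lambda_1$, with equality if $\tau<1$. Hence $\gamma=\gamma_*$, and (\ref{rigid}) holds. \qed

\pf{ of Proposition \ref{nocorr}} Let $\varrho_R$ be the probability that a given cube is atypical. By the ergodic theorem, $\varrho_R\to0$ as $R\to\infty$.

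1. Let $N_n$ count the atypical intervals among the $n$ nearest ones on each side of the origin. By Birkhoff's theorem, $N_n/n$ converges to a random variable of mean $2\varrho_R$. For large $R$, this limit is less than $\eta$ with positive probability, and then (\ref{animal}) holds.

2. For large $R$, the events that cubes are atypical are independent within each class of $\Z^d/2\Z^d$. There are at most $C^n$ connected unions of $n$ cubes containing the origin. Each has more than $\eta n$ atypical cubes with probability at most $2^n\varrho_R^{\eta n/2^d}$. The Borel--Cantelli lemma applies for large $R$.

3. The averages of each $F\in\mathcal P$ over large cubes converge uniformly in the position of the cube. So no cube is atypical for large $R$. \qed

\pf{ of Theorem \ref{oneD}} Theorem \ref{strict} applies by Proposition \ref{nocorr}. Here $A_h=a_h:=1/\E[1/a]$ and $p+\chi_p'=pa_h/a$, so (\ref{rigid}) reads
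$$c+p^2a_h^2/a\equiv\gamma_* .$$
If this holds, then $\Lambda_1\le\sup c<\gamma_*$, so $\gamma_*=2\E[c]$. Taking expectations gives $p^2a_h=\E[c]$, and (\ref{EHR}) follows. Conversely, (\ref{EHR}) implies $\Lambda_1\le\sup c<2\E[c]$, and hence (\ref{rigid}) with $p^2a_h=\E[c]$. The speed is then $2\E[c]/|p|=2\sqrt{a_h\E[c]}$. \qed

\subsection{Proof of the counterexamples}

\pf{ of Proposition \ref{counter}} 1. Gradient drifts are known to slow down fronts \cite{N11}, and we turn this into a counterexample. Take $d=1$, $A=1$, $f=s(1-s)$, and $b=b(x)\not\equiv0$ smooth and $1$-periodic, with mean zero and $|b|\le1$. By the periodic spreading formula \cite{FG,W}, the speed to the right is $w_L=\min_{p>0}k_L(p)/p$. Here $k_L$ is convex, and $k=k_L(p)$ is the number for which
$$k=1-\psi'+\psi^2-b(x/L)\psi$$
has an $L$-periodic solution $\psi$ of mean $p$. This solution is not constant.

If $k>1$, then $\psi'<0$ at every zero of $\psi$, so $\psi$ has no zero and is positive. Dividing by $\psi$ and averaging gives $(k-1)\langle1/\psi\rangle=p$. By Jensen's inequality, $k<1+p^2$, which is also true if $k\le1$. So $w_L\le k_L(1)<2$ for every $L$.

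Evaluating the equation at the extrema of $\psi$ bounds $\psi$, $k$ and then $\psi'$, uniformly in $L$. Hence $\psi\to p$ uniformly as $L\to0$, and averaging the equation gives $k_L(p)\to1+p^2$. By convexity, $w_L\to2$ as $L\to0$. Thus $w_L$ is not nondecreasing.

\smallskip
2. Take a stationary isotropic Poisson process of lines in $\R^d$. Thicken the lines into cylinders with independent identically distributed radii, which are unbounded and have a finite moment of order $d-1$. Let $\mathcal Z$ be the union of the cylinders. From an independent Poisson point process, keep the points at distance more than $2$ from the other points and from $\mathcal Z$. Set
$$c=2\ \hbox{ on }\mathcal Z,\qquad c=5\ \hbox{ on }B_{1/3}(y)\hbox{ for each retained point }y,\qquad c=1\ \hbox{ elsewhere},$$
and take $A=I$, $f=cs(1-s)$. This medium is isotropic. It is mixing, because the probability that one cylinder meets two distant bounded sets tends to $0$. A fixed ball avoids $\mathcal Z$ with positive probability, so retained points exist almost surely.

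In a cylinder of radius $r$ and direction $e$, compare $Z_\e$ with the product of an axial heat solution and the Dirichlet eigenfunction of the cross-section. This gives $\ell_\e(se)\le s^2/4-2+C\e^2/r^2$. Almost surely there are arbitrarily wide cylinders with directions in every nonempty open set. Using also Lemma \ref{weight} with $\xi(x)=v\cdot x/2$, we obtain
\begin{equation}\label{two}
\frac{|v|^2}4-\Lambda_\e\le\ell_\e(v)\le\frac{|v|^2}4-2 .
\end{equation}

The unit balls around the retained points are disjoint. The mean of $c$ on each of them is $1+4\cdot3^{-d}<2$, and $c\le2$ outside them. By Poincar\'e's inequality, $\Lambda_\e\le2$ for large $\e$. So $\W_L=B_{2\sqrt2}(0)$ for small $L$.

As $\e\to0$, $\Lambda_\e\to5$. If $w_{1/\e}(e)=2\sqrt2$, the convex function $s\mapsto\ell_\e(se)$ touches the parabola $s^2/4-2$ from below at $s=2\sqrt2$. It then lies above the tangent line there, which gives $\Lambda_\e=-\ell_\e(0)\le4$. Hence $w_L(e)>2\sqrt2$ for large $L$, and $0<L_0(e)<\infty$.

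For the second medium, replace the value $5$ by $1$. Then $\Lambda_\e\le2$ for every $\e$, and (\ref{two}) gives $\W_L=B_{2\sqrt2}(0)$ for every $L$. \qed

\end{document}
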